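\documentclass[preprint,aps,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\del}{\partial}
\newcommand{\f}{\frac}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Improved Holonomy Dynamics of the Polarized Gowdy Model on $T^3$:
Covariant Effective Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The improved ($\bar\mu$) dynamics of Bianchi I loop quantum cosmology uses
holonomies in all three spatial directions. We show that it is the exact
homogeneous sector of a generally covariant polarized Gowdy model with no
additional fields. The Hamiltonian constraint is local, obeys the
hypersurface deformation algebra off shell with a positive structure
function, and has the classical limit on both sides of the bounce. The model
can be solved. Every classical solution whose asymptotic velocity avoids
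five values is replaced by a smooth bouncing space-time which is causally
geodesically complete and has bounded curvature. The inhomogeneities need
not be small. At the five excluded values the Bianchi I model itself does
not bounce.
\end{abstract}

\maketitle

\section{Introduction}

The polarized Gowdy model on $T^3$ \cite{Gowdy} describes vacuum
cosmologies with one propagating degree of freedom. Its generic solutions
begin in a curvature singularity, near which each spatial point follows its
own Kasner solution \cite{IM}. Banerjee and Date \cite{BD} formulated the
model in real connection variables, verified the algebra of the reduced
constraints and recovered the classical space-times. Its homogeneous sector
is the Bianchi I model, for which loop quantum cosmology provides the
improved dynamics of Ashtekar and Wilson-Ewing \cite{AWE}. It is natural to
ask whether the constraints of \cite{BD} can be deformed so as to contain
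this dynamics, while keeping their algebra and their space-time
interpretation.

Earlier work gives up one of these requirements. The hybrid approach
\cite{Hybrid} uses the Bianchi I dynamics after the local constraints have
been gauge fixed. Imposing local rotational symmetry \cite{LRS} removes the
gravitational waves. The covariant $\bar\mu$ dynamics of \cite{HanLiu}, in
spherical symmetry, contains an additional mimetic field. With self-dual
variables, holonomies have been included along the homogeneous directions
\cite{SelfDual}. With real variables, Bojowald and Brahma \cite{BB} excluded
holonomy modifications for constraints which have the classical derivative
terms and are linear in the connection component $\cA$ along the
inhomogeneous direction. They also pointed out that a modified homogeneous
model need not be the reduction of any covariant one.

Covariant modifications were later found by reading the metric from the
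structure function, first in spherical symmetry \cite{ABV,EMG} (see
\cite{ZhangCao} for recent developments). The work closest to ours is the
extension to the polarized Gowdy model by Bojowald and Duque
\cite{BojDuque}. Their holonomies involve a single combination of the two
transverse curvature components, so the homogeneous sector is not that of
\cite{AWE}. They examine the fate of the singularity in homogeneous
solutions.

In this paper we construct a smooth Hamiltonian constraint $H$ from the
canonical fields of \cite{BD} and their first two spatial derivatives. It
is defined on an open neighbourhood of a constraint set specified in
section \ref{3}, and it has the following properties.
\begin{itemize}
\item[(i)] Together with the unmodified diffeomorphism constraint, it obeys
the hypersurface deformation algebra exactly, off shell, with a positive
structure function $1/q$.
\item[(ii)] On homogeneous fields it equals the improved Bianchi I
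constraint.
\item[(iii)] It tends to the classical constraint as the holonomy length
tends to zero, on both the expanding and the contracting branch.
\item[(iv)] Each solution defines a Lorentzian metric with
$g_{\theta\theta}=q$, which depends on the lapse and the shift only through
a choice of coordinates. For homogeneous solutions this is the usual metric
of loop quantum cosmology.
\item[(v)] Each smooth classical solution whose asymptotic velocity
$\beta_*$ nowhere equals $0,\pm\f12,\pm\f32$ determines a smooth solution
on $\mathbb{R}\times T^3$ joining the two branches. This space-time is
globally hyperbolic, timelike and null geodesically complete, and has
bounded curvature invariants.
\end{itemize}

Three ideas are borrowed. The embedding variables are those of Kucha\v{r}
\cite{Kuchar}. The strategy of following a canonical transformation by a
recombination of the constraints comes from \cite{ABV,EMG}. Joining two
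solutions through their asymptotic Kasner data is the viewpoint of Le Floch,
LeFloch and Veneziano \cite{LLV}. There the junction is prescribed on a
singular hypersurface, whereas here it follows from Hamilton's equations and
the metric is smooth.

Section \ref{2} recalls the classical model. In section \ref{3} we analyse
the Bianchi I constraint surface, construct $H$ and establish (i)--(iii).
Section \ref{4} constructs the space-times and establishes (iv) and (v).
Section \ref{5} discusses the scope of the result. Three technical steps
are carried out in the appendix.

\section{Classical Polarized Gowdy $T^3$ Model} \label{2}

The canonical pairs of \cite{BD} are $(K_x,E^x)$, $(K_y,E^y)$ and
$(\cA,\cE)$. They are periodic in $\theta$, and a prime denotes
$\del_\theta$. We set the reduced gravitational coupling to one and write
\begin{equation}
\pi_x=K_xE^x,\quad \pi_y=K_yE^y,\quad \pi_\theta=\cA\cE,\quad
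V=\sqrt{\cE E^xE^y},\quad W=\tfrac12\ln(E^y/E^x).
\end{equation}
The diffeomorphism constraint is the symplectic potential $\Theta$ evaluated
on the $\theta$-derivative of the fields:
\begin{equation}
\Theta=E^xdK_x+E^ydK_y-\cA\,d\cE,\qquad C=E^xK_x'+E^yK_y'-\cA\cE' .
\end{equation}
Any pointwise change of variables which preserves $\Theta$ is therefore
canonical and preserves $C$. The Hamiltonian constraint is
\begin{equation}
H_{\rm cl}=-\f{\pi_x\pi_y+(\pi_x+\pi_y)\pi_\theta}{V}
-\f{\cE'^2-4\cE^2W'^2}{4V}+\left(\f{\cE\cE'}{V}\right)' .
\end{equation}

On the expanding branch, $\pi_x+\pi_y>0$, put
\begin{equation}\label{ClassMap}
T=\cE,\quad \phi=W,\quad \xi=\pi_x+\pi_y,\quad P=\pi_x-\pi_y,\quad
k=\f{\xi\,\cE^{3/4}}{V},\quad TP_T=-\pi_\theta-\f{\xi}{4}.
\end{equation}
Substitution gives
\begin{align}
\Theta&=P_T\,dT+\xi\,d\ln k+P\,d\phi, \label{ThetaGowdy}\\
H_{\rm cl}&=T^{1/4}\left[k\left(P_T+\f{P^2}{4T\xi}+\f{T\phi'^2}{\xi}\right)
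+\left(\f{kT'}{\xi}\right)'\right].
\end{align}
The gradient of $T$ is timelike in the Gowdy solutions, which means
$|T'|<\xi$. Following \cite{Kuchar}, define
\begin{equation}\label{Boost}
\tanh\eta=T'/\xi,\qquad \sigma=\ln k-\ln\cosh\eta,\qquad p_T=P_T+\eta' .
\end{equation}
This is a canonical transformation, because it changes $\int\Theta$ by
$\int(\eta'\delta T-T'\delta\eta)=-\delta\int\eta T'$. In terms of the pairs
$(T,p_T)$, $(\sigma,\xi)$, $(\phi,P)$ one finds
\begin{align}
C&=p_TT'+\xi\sigma'+P\phi', \qquad
H_{\rm cl}=kT^{1/4}\left[\left(1-\f{T'^2}{\xi^2}\right)\Pi
+\f{T'}{\xi^2}\,C\right], \label{Hcl}\\
\Pi&:=p_T+\f{\xi\,(P^2/4T+T\phi'^2)-T'P\phi'}{\xi^2-T'^2}. \label{Pi}
\end{align}

The Hamiltonian $\Pi[M]+C[M^\theta]$ gives $\dot T=M+M^\theta T'$ and
$\dot\xi=(M^\theta\xi)'$. Hence there is an angular coordinate $X$ with
$X'=\xi$ and $\dot X=M^\theta\xi$. In the coordinates $(T,X)$, every choice
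of the multipliers leads to the Gowdy equations
\begin{equation}\label{GowdyEq}
\phi_{TT}+\f{\phi_T}{T}-\phi_{XX}=0,\qquad
\sigma_T=-T(\phi_T^2+\phi_X^2),\qquad \sigma_X=-2T\phi_T\phi_X .
\end{equation}
The classical metric is
$\nu_{\rm cl}^2(-dT^2+dX^2)+T(e^{2\phi}dx^2+e^{-2\phi}dy^2)$, where
$\nu_{\rm cl}=T^{-1/4}e^{-\sigma}$.

We need the known behaviour at the singularity \cite{IM}, which can also be
read from the Bessel series for $\phi$. Smooth solutions of (\ref{GowdyEq})
on $T>0$ correspond one-to-one to triples of smooth periodic functions
$(\beta_*,\phi_*,\sigma_*)$ of $X$ satisfying
\begin{equation}\label{AsyCon}
\del_X\sigma_*+2\beta_*\del_X\phi_*=0 .
\end{equation}
The correspondence is given by
\begin{equation}\label{Asy}
\phi=\beta_*\ln T+\phi_*+O(T),\qquad
\sigma=-\beta_*^2\ln T+\sigma_*+O(T)\qquad (T\to0).
\end{equation}
The remainders stay $O(T)$ under any number of applications of $T\del_T$
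and $\del_X$. We call $\beta_*$ the asymptotic velocity.

\section{Polarized Gowdy $T^3$ Model with Improved Holonomies} \label{3}

\subsection{Homogeneous Case}

Let $\lambda=\gamma\sqrt\Delta$, where $\gamma$ is the Barbero--Immirzi
parameter and $\Delta$ is the area gap. The effective Bianchi I constraint
of \cite{AWE} is
\begin{equation}\label{HB}
H_B=-\f{V}{\lambda^2}\,S,\qquad
S=\sin b_x\sin b_y+(\sin b_x+\sin b_y)\sin b_\theta,\qquad
b_i=\f{\lambda\pi_i}{V}.
\end{equation}
All three $b_i$ are scalars under diffeomorphisms of the circle. Introduce
\begin{equation}
b=\f{b_x+b_y}{2},\qquad \rho=\ln\cE,\qquad p=\f{2V}{\lambda},\qquad
Q=\f{\pi_x+\pi_y}{2}-\pi_\theta .
\end{equation}
Then $\Theta=p\,db+Q\,d\rho+P\,dW$ and $H_B=-pS/2\lambda$. With $u=P/p$ and
$b_\theta=b-2Q/p$,
\begin{equation}\label{Sg}
S=2\sin b\cos u\,\big(\sin b_\theta-g(u)\big),\qquad
g(u)=\f{\cos^2b\,\sec u-\cos u}{2\sin b}.
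\end{equation}
We work on $0<b<\pi$. The expanding classical regime lies near $b_i=0$ and
the contracting one near $b_i=\pi$. They are exchanged by the time reversal
\begin{equation}
\cR:\ (b,\rho,W,p,Q,P)\mapsto(\pi-b,\rho,W,p,-Q,-P),
\end{equation}
which preserves $H_B$ and reverses the signs of $\Theta$ and $C$.

The constraint surface bounds a convex cone. To see this, consider
\begin{equation}
\Omega_b=\left\{(u,b_\theta):\ |u|<\tfrac{\pi}{2},\ \ g(u)<1,\ \
|b_\theta-\tfrac{\pi}{2}|<\arccos g(u)\right\}.
\end{equation}
We have $S>0$ in $\Omega_b$ and $S=0$ on its boundary. Since
$g(0)=-\f12\sin b$, it contains the segment $u=0$, $0\le b_\theta\le\pi$. In
the appendix we show that $\Omega_b$ is {\em convex}, and that the gradient
of $S$ in $(u,b_\theta)$ is non-zero on the boundary except at four corners.
These occur at $b=\pi/2$, $|P|=2|Q|$.

The momenta with $p>0$ and $(u,b_\theta)\in\Omega_b$ thus form an open
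convex cone which contains $(1,0,0)$. Its boundary is a graph $p=m(b,Q,P)$,
with $m$ homogeneous of degree one in $(Q,P)$. The velocity
$(\dot b,\dot\rho,\dot W)=\del H_B/\del(p,Q,P)$ is an outward normal to the
cone, so its pairing with every interior vector is negative. In particular
$\dot b=\del_pH_B<0$. Thus $m$ is the largest zero of $H_B$ in $p$ and is a
simple zero. It is therefore analytic for $(Q,P)\neq0$, away from the
corners.

Next we choose a clock. Put
\begin{equation}
J(b)=\f{\sin b}{\cos^2b},\qquad
j(b)=\left(\f{dJ}{db}\right)^{-1}=\f{\cos^3b}{1+\sin^2b},\qquad
\omega=j\,d\rho-db .
\end{equation}
The momentum $-\omega=(1,-j,0)$ has $u=0$ and $b_\theta=b+2j$. This value
lies between $b$ and $\pi-b$, since $|j|\le|\pi/2-b|$. So $-\omega$ is
interior to the cone, which has two consequences. First, $\omega$ is
positive on the velocity. The velocity is a positive multiple of
$(-1,m_Q,m_P)$, and so
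\begin{equation}\label{Transversal}
1+j\,m_Q>0 .
\end{equation}
Second, each line parallel to $\omega$ meets the boundary of the cone
exactly once. Every momentum can thus be written uniquely as
\begin{equation}\label{Decomp}
(p,Q,P)=\big(m(b,\bar Q,P)-e,\ \bar Q+je,\ P\big).
\end{equation}
Here $z=(b,\rho,W,\bar Q,P)$ is a point of the Bianchi I constraint surface
and $e$ measures the departure from it. At $e=0$ we have $H_B=0$ and
$\del_eH_B>0$.

Let $U$ be the open set of all $(z,e)$ which remain after removing
\begin{equation}\label{Excluded}
\{P=0,\ \bar Q\cos b\le0\}\quad\text{and}\quad
\{b=\tfrac{\pi}{2},\ |P|=2|\bar Q|\}.
\end{equation}
Its parts with $b<\pi/2$ and $b>\pi/2$ will be called $U_+$ and $U_-$. It is
convenient to let $e$ take all real values. The triad variables describe the
part with $p>0$.

We now map $U_+$ onto the classical phase space. Define $\xi>0$ and
$\beta_0$ by
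\begin{equation}\label{xi}
\xi=\tfrac13\left(2\bar Q+\sqrt{4\bar Q^2+3P^2}\right),\qquad
P=2\xi\beta_0,\qquad \bar Q=\xi\left(\tfrac34-\beta_0^2\right).
\end{equation}
For $p=w/b$, the function $S/b^2=3-4\bar Q/w-P^2/w^2+O(b^2)$ is analytic at
$b=0$, where its largest zero is the simple zero $w=\xi$. Hence
$bm=\xi+O(b^2)$ is analytic at $b=0$, and we may set
\begin{equation}
\Sigma=\int_0^b\left(m-\f{\xi}{b}\right)db,\qquad B=J+\Sigma_Q,\qquad
L(b,\beta_0)=\ln b+\left(\tfrac34+\beta_0^2\right)B .
\end{equation}
The subscripts $Q,P$ denote derivatives with respect to $\bar Q,P$. The map,
which we call $\Psi$, is given by (\ref{xi}) together with
\begin{equation}\label{Psi}
T=e^{\rho-J},\qquad k=\f{2}{\lambda}T^{3/4}e^{L},\qquad
\phi=W+\Sigma_P-\beta_0B,\qquad TP_T=je-\xi\beta_0^2 .
\end{equation}
{\em From now on $T,k,\phi,P_T,\xi$ denote these functions, and
$\eta,\sigma,p_T,\Pi$ are formed from them by (\ref{Boost}) and (\ref{Pi}).}

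The map preserves $\Theta$. Indeed $j\,d\ln T=\omega$, and the homogeneity
of $\Sigma$ gives $\bar Q\,d\Sigma_Q+P\,d\Sigma_P=(m-\xi/b)\,db$. The terms
in $d\beta_0$ cancel, and the right side of (\ref{ThetaGowdy}) becomes
\begin{equation}
\f{\xi}{b}\,db+\bar Q\,d(\ln T+B)+P\,d(W+\Sigma_P)+e\,\omega
=m\,db+\bar Q\,d\rho+P\,dW+e\,\omega=\Theta .
\end{equation}
It is also a diffeomorphism from $U_+$ onto $\{T,k,\xi>0\}$. Since
$\xi_Q=(\f34+\beta_0^2)^{-1}$, eqn.~(\ref{Transversal}) gives
\begin{equation}
\del_bL=\left(\tfrac34+\beta_0^2\right)\f{1+j\,m_Q}{j}>0 .
\end{equation}
As $b\to0$, $L\to-\infty$. Near $b=\pi/2$ the convex sets $\Omega_b$ contain
a disc of fixed radius about $(0,b)$, so $m_Q$ is bounded and $L\to+\infty$.
Thus $T,k,\beta_0$ determine $b$, and (\ref{Psi}) then gives $\rho,W,e$.

It follows that $\Psi$ takes Bianchi I trajectories in $U_+$ to Kasner
solutions. The classical singularity $T=0$ corresponds to $b=\pi/2$.

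\subsection{Extension to Inhomogeneous Fields}

The constraints $\Pi$ and $C$ are first class on $U_+$. We need a
combination of them which generates normal deformations for a metric that is
regular at $b=\pi/2$. The coefficients of such a combination depend on
momenta and gradients, and their brackets would in general spoil the form of
the algebra. We avoid this by defining $H$ as a stationary value.

Introduce four auxiliary scalars $v,\beta,\nu,\epsilon$. Let $\hat z$ be the
point of the Bianchi I constraint surface which $\Psi$ sends to the given
$T,\phi,\xi$, with $\ln k$ replaced by $\sigma$ and $\beta_0$ by $\beta$.
Its coordinates will carry hats. Define
\begin{equation}\label{AF}
a=\xi A(T,\sigma,\beta):=\f{\lambda}{2}\,m(\hat z)\,e^{-\hat\rho},\qquad
\xi F(T,\sigma,\beta,\epsilon):=
H_B\!\left(\hat z,\ e=\f{\xi T\epsilon}{j(\hat b)}\right).
\end{equation}
Thus $a$ is the scale factor $V/\cE$ of $\hat z$ in the $\theta$ direction.
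At $\epsilon=0$ we have $F=0$ and $F_\epsilon>0$. Now put
\begin{align}
\tilde\Pi&=p_T+v\,(P-2\xi\beta)+\f{\xi\beta^2}{T}
+\f{T}{\xi}(\phi'-vT')^2+\xi\,(\nu F-\epsilon),\\
G&=\alpha\,\tilde\Pi+\zeta\,C,\qquad
\alpha=\sqrt{\f{1}{\nu^2}-\f{T'^2}{a^2}},\qquad
\zeta=-\f{\del\alpha}{\del T'}=\f{T'}{a^2\alpha}. \label{G}
\end{align}
The Hamiltonian constraint is defined by
\begin{equation}\label{H}
H:=G\quad\text{evaluated where}\quad
\del_vG=\del_\beta G=\del_\nu G=\del_\epsilon G=0 .
\end{equation}
These four equations contain no derivatives of the auxiliary scalars, so $H$
is local and no degree of freedom is added.

We must specify the stationary point. The function $\tilde\Pi$ is stationary
at
\begin{equation}\label{Stat}
\beta=Tv=\f{\xi P-2TT'\phi'}{2(\xi^2-T'^2)},\qquad \epsilon=0,\qquad
\nu=\f{1}{F_\epsilon(T,\sigma,\beta,0)},
\end{equation}
and its value there is $\Pi$. In its Hessian, the only non-zero entry of the
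$\nu$ row is $\tilde\Pi_{\nu\epsilon}=\xi F_\epsilon$. The $(v,\beta)$ block
has diagonal entries $2TT'^2/\xi$ and $2\xi/T$ and off-diagonal entry
$-2\xi$. The determinant is therefore
$4(\xi^2-T'^2)\xi^2F_\epsilon^2\neq0$.

By the {\em constraint set} over $U_+$ we mean those values of the fields
and their derivatives at a point for which
\begin{equation}\label{CSet}
\Pi=C=0,\qquad |T'|<\xi,\qquad \nu|T'|<a ,
\end{equation}
with $\beta,\nu$ given by (\ref{Stat}). On this set (\ref{Stat}) is also a
stationary point of $G$, and the Hessian of $G$ is $\alpha$ times that of
$\tilde\Pi$. By the implicit function theorem the stationary point continues
uniquely and smoothly to a neighbourhood, where it defines $H$. On the
constraint set,
\begin{equation}\label{dH}
H=0,\qquad dH=\alpha\,d\Pi+\zeta\,dC .
\end{equation}
Taking the neighbourhood small enough, $H=C=0$ is thus equivalent to
$\Pi=C=0$.

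We now compute the algebra, without using the constraints. Write
$y^i=(T,\sigma,\phi)$ and $p_i=(p_T,\xi,P)$, and define
\begin{equation}
\langle f,h\rangle=\sum_i\left(\f{\del f}{\del y^{i\prime}}
\f{\del h}{\del p_i}+\f{\del f}{\del p_i}\f{\del h}{\del y^{i\prime}}\right).
\end{equation}
Since $H$ depends only on $y^i,y^{i\prime},p_i$, the terms without
derivatives of the smearing functions cancel, and
\begin{equation}
\{H[M],H[N]\}=\tfrac12\int d\theta\,(MN'-NM')\,\langle H,H\rangle .
\end{equation}
By stationarity, the first derivatives of $H$ are those of $G$ at {\em
fixed} auxiliary scalars. With these held fixed, the following rules apply.
\begin{itemize}
\item $\langle C,f\rangle$ is $f$ times its density weight. The weights of
$\tilde\Pi,C,\alpha,\zeta$ are $1,2,0,-1$.
\item $\langle\tilde\Pi,\tilde\Pi\rangle
=2(\del_{T'}+v\,\del_{\phi'})\tilde\Pi=0$.
\item Among $y^{i\prime}$ and $p_i$, the functions $\alpha,\zeta$ contain
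only $T'$ and $\xi$. Their pairings with themselves and each other vanish,
and pairing either with $\tilde\Pi$ gives its $T'$ derivative.
\end{itemize}
Expanding
$dG=\alpha\,d\tilde\Pi+\zeta\,dC+\tilde\Pi\,d\alpha+C\,d\zeta$, we obtain
\begin{equation}
\tfrac12\langle H,H\rangle
=\alpha\,(\zeta+\del_{T'}\alpha)\,\tilde\Pi
+(\zeta^2+\alpha\,\del_{T'}\zeta-\zeta^2)\,C
=\f{C}{\nu^2a^2\alpha^2}.
\end{equation}
The other two brackets follow because $C$ is unchanged and $H$ is a density
of weight one. The algebra is
\begin{align}
\{C[M^\theta],C[N^\theta]\}&=C[M^\theta N^{\theta\prime}
-N^\theta M^{\theta\prime}],\qquad
\{C[N^\theta],H[N]\}=H[N^\theta N'],\nonumber\\
\{H[M],H[N]\}&=C\left[q^{-1}(MN'-NM')\right],\qquad
q=a^2-\nu^2T'^2>0 . \label{Algebra}
\end{align}

For homogeneous fields $\sigma=\ln k$, $p_T=P_T$ and $G=\tilde\Pi/\nu$. The
$v$ equation gives $\beta=\beta_0$, so $\hat z=z$ and
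$G=\xi F+(je/T-\xi\epsilon)/\nu$. The $\nu$ equation then gives
$\epsilon=je/\xi T$. Therefore
\begin{equation}
H=H_B\qquad\text{for homogeneous fields, on and off shell.}
\end{equation}

For the classical limit, let $\lambda\to0$ with the variables of section
\ref{2} fixed and $\pi_x+\pi_y>0$. Then $b\to0$. The first component of
(\ref{Decomp}) reads $bm-be=\pi_x+\pi_y$. Since $bm=\xi+O(b^2)$ and
$B=O(b)$, the map $\Psi$ is analytic at $\lambda=0$ and reduces there to
(\ref{ClassMap}). The functions $A$ and $F$ are likewise analytic, with
limits $\nu_{\rm cl}$ and $\epsilon/\nu_{\rm cl}$, and the Hessian stays
non-degenerate. At $\lambda=0$ the $\epsilon$ equation gives
$\nu=\nu_{\rm cl}$, and the $v,\beta$ equations give $\tilde\Pi=\Pi$. Then
$\alpha=kT^{1/4}(1-T'^2/\xi^2)$ and $\zeta=kT^{1/4}T'/\xi^2$. Comparison
with (\ref{Hcl}) shows that, near the classical constraint set,
\begin{equation}
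H=H_{\rm cl}+O(\lambda),\qquad q=E^xE^y/\cE+O(\lambda).
\end{equation}

{\em Remark:} The derivation of (\ref{Algebra}) used no special property of
$A$ and $F$. The only requirement is the existence of the stationary point,
for which $A>0$, together with $F=0$ and $F_\epsilon>0$ at $\epsilon=0$, is
sufficient. Other homogeneous dynamics can be extended in the same way once
a map like $\Psi$ is available.

\subsection{Joining the Two Branches}

On $U_-$ we define $H$, $q$, $\hat\rho$ and $\hat W$ by composition with
$\cR$. Since $\cR$ reverses both the Poisson bracket and $C$, the algebra
(\ref{Algebra}) holds there too. The homogeneous reduction is again $H_B$.
Because $H_{\rm cl}$ is even in the $\pi_i$, the classical limit holds with
$V(b_i-\pi)/\lambda$ in the role of $\pi_i$.

The map $\Psi$ is singular at $b=\pi/2$, but $H$ is not. Let
$\varpi=j\rho'-b'$ and $a(z)=\lambda me^{-\rho}/2$, and consider
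\begin{equation}\label{G0}
G_0(z;n,\tilde e)=\alpha_0\left[e-\tilde e+nH_B(z,\tilde e)\right]
+\f{\varpi\,C}{a(z)^2\alpha_0},\qquad
\alpha_0=\sqrt{\f{1}{n^2}-\f{\varpi^2}{a(z)^2}} .
\end{equation}
For $e=C=0$, it is stationary in $(n,\tilde e)$ at $\tilde e=0$,
$n=1/\del_eH_B$, with Hessian determinant $-(\alpha_0\del_eH_B)^2\ne0$. We
complete the constraint set by the points with $b=\pi/2$, $e=C=0$ and
$n|\varpi|<a$. Near them, the stationary value $H_0$ of $G_0$ and the
function $q_0=a^2-n^2\varpi^2>0$ are analytic across $b=\pi/2$. Both are
invariant under $\cR$, which fixes $e$ and reverses $\varpi$ and $C$.

Call a function {\em flat} if it is smooth up to $b=\pi/2$ and vanishes
there with all its derivatives. The function $T=\cE e^{-J}$ is flat. Using
this, we show in the appendix that
\begin{equation}\label{Flat}
H-H_0,\qquad q-q_0,\qquad \hat\rho-\rho,\qquad \hat W-W
\qquad\text{are flat}
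\end{equation}
on the $U_+$ side. By $\cR$ the same holds on the $U_-$ side. Hence
$H,q,\hat\rho,\hat W$ extend smoothly across $b=\pi/2$.

The difference of the two sides of each relation in (\ref{Algebra}) can be
written as $\int M\,{\cal D}N$. Here ${\cal D}$ is a differential operator
whose coefficients are smooth functions of the fields and finitely many of
their derivatives. These coefficients vanish for $b\neq\pi/2$, and so they
vanish identically. The algebra therefore also holds on slices which lie
partly in each branch. The identity $H=H_B$ for homogeneous fields extends
by continuity. This establishes (i)--(iii).

\section{Space-time construction} \label{4}

Given a solution of the constraints and of the equations of motion of
$H[N]+C[N^\theta]$, with $N>0$, define
\begin{equation}\label{ADM}
ds^2=-N^2dt^2+q\,(d\theta+N^\theta dt)^2
+e^{\hat\rho}\left(e^{2\hat W}dx^2+e^{-2\hat W}dy^2\right).
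\end{equation}
For a homogeneous solution $\hat z=z$ and $e=0$, so this is the metric
defined by the triad.

Consider first the region with values in $U_+$. By (\ref{dH}), the evolution
is that generated by $\Pi[N\alpha]+C[N^\theta+N\zeta]$. Thus $\phi$ and
$\sigma$ solve (\ref{GowdyEq}) as functions of $(T,X)$. Since
$\del\Pi/\del P=v$, we also have $\beta=T\phi_T$. The equations for $\dot T$
and $\dot X$ of section \ref{2} give
\begin{align}
\nu\,dT&=\f{a}{\sqrt q}\,N\,dt+\nu T'\,(d\theta+N^\theta dt),\nonumber\\
A\,dX&=\f{\nu T'}{\sqrt q}\,N\,dt+a\,(d\theta+N^\theta dt).
\end{align}
This is a boost of the orthonormal coframe of (\ref{ADM}). Consequently
\begin{equation}\label{Metric}
ds^2=-\nu^2dT^2+A^2dX^2
+e^{\hat\rho}\left(e^{2\hat W}dx^2+e^{-2\hat W}dy^2\right).
\end{equation}
Here $\nu,A,\hat\rho,\hat W$ are fixed functions of $T,\sigma,\phi$ and
$T\phi_T$, and the lapse and the shift have dropped out. The same holds on
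$U_-$.

Near $b=\pi/2$ we replace $T$ by
\begin{equation}
\tau=\f{\cos b}{\sqrt{\sin b-\rho\cos^2b}},\qquad
d\tau=\f{\tau^3}{2j}\,\omega .
\end{equation}
This function is analytic, is odd under $\cR$, and equals $(-\ln T)^{-1/2}$
on $U_+$. The factor $\tau^3/j$ is analytic and positive. On the constraint
set $\nu\,dT=n\,\omega$, where $n=\nu T/j$ differs from $1/\del_eH_B$ by a
flat function. So $\tau$ is a smooth scalar with timelike gradient, also at
$\tau=0$. Its level sets and their normal curves give coordinates which do
not depend on the lapse and the shift. The metric in these coordinates is
gauge independent for $\tau\neq0$, hence everywhere. This establishes (iv).

We now construct the global solutions. Take a smooth solution of
(\ref{GowdyEq}) with
\begin{equation}\label{Generic}
\beta_*(X)\notin\left\{0,\pm\tfrac12,\pm\tfrac32\right\}
\qquad\text{for all }X .
\end{equation}
Use the slices of constant $T$, with $\theta=X$ and $\xi=1$, and apply
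$\Psi^{-1}$. On these slices the inequalities in (\ref{CSet}) hold
trivially, $\hat z=z$, and $\Pi=0$ gives $e=-T^2\phi_X^2/j\le0$. In
particular $p>0$. We thus have a solution in the triad variables for
$0<T<\infty$, with zero shift. When $\tau$ is used as the time, its lapse is
$2j/(\tau^3\del_eH_B)$, evaluated at $(z,0)$.

Along a Bianchi I trajectory $d\rho/db=-m_Q$ and $dW/db=-m_P$. The
trajectories are therefore labelled by $\bar Q$, $P$ and the constants
\begin{align}
\rho_0&:=\rho+\Sigma_Q+\xi_Q\ln b
=\f{\sigma+\beta^2\ln T+\ln(\lambda/2)}{\f34+\beta^2},\nonumber\\
W_0&:=W+\Sigma_P+\xi_P\ln b=\phi-\beta\ln T+\beta\rho_0 . \label{Consts}
\end{align}
The second forms follow from (\ref{Psi}) and $\xi_P=\beta\xi_Q$. On the
Bianchi I constraint surface, $\Theta=\bar Q\,d\rho_0+P\,dW_0$.

For our inhomogeneous solution, (\ref{Asy}) shows that the four labels equal
smooth functions of $X$ plus terms flat in $\tau$. Let $z_*(\tau,X)$ be the
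family of Bianchi I trajectories with these limiting labels. They have
$\bar Q=\f34-\beta_*^2$ and $P=2\beta_*$. Condition (\ref{Generic}) says
exactly that $P\ne0$ and $|P|\neq2|\bar Q|$. Hence these trajectories cross
$b=\pi/2$ inside $U$, where $z$ is an analytic function of $\tau$ and the
labels. It follows that $z_*$ is smooth across $\tau=0$, and that $z-z_*$
and $e$ are flat as $\tau\to0^+$.

The family $\cR z_*(-\tau,X)$, $\tau>0$, consists again of trajectories in
$U_+$. Through (\ref{Consts}) it defines new asymptotic data
$(\tilde\beta_*,\tilde\phi_*,\tilde\sigma_*)$. Reversing the signs of
$\bar Q$ and $P$ in (\ref{xi}) gives
\begin{equation}\label{Scatter}
\tilde\beta_*=-\f{3}{4\beta_*},\qquad
d\tilde X=\tilde\xi\,dX=\tfrac43\,\beta_*^2\,dX .
\end{equation}
By (\ref{Consts}),
\begin{equation}
\Theta(\del_Xz_*)=\bar Q\,\del_X\rho_0+P\,\del_XW_0
=\xi\,(\del_X\sigma_*+2\beta_*\del_X\phi_*).
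\end{equation}
This vanishes by (\ref{AsyCon}), and $\cR$ only changes its sign. So the new
data also satisfy (\ref{AsyCon}), and they determine a second smooth
solution of (\ref{GowdyEq}) on the circle with coordinate $\tilde X$.

Write this second solution in the coordinate $\theta=X$, apply $\Psi^{-1}$
and $\cR$, and reverse the time. The result is a solution with values in
$U_-$, for which $z-z_*$ and $e$ are flat as $\tau\to0^-$. The two halves
therefore join to smooth fields with a smooth positive lapse. They satisfy
the constraints and Hamilton's equations at $\tau=0$ by continuity. The
continuation is unique up to gauge, because the value of $z$ at $\tau=0$
fixes the asymptotic data of any smooth continuation.

We have obtained a smooth Lorentzian metric on $\mathbb{R}\times T^3$. It is
globally hyperbolic, since the slices are spacelike and the slab between any
two of them is compact. The area of the symmetry orbits is
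$e^\rho=Te^J\geq T$ on $U_+$, and similarly on $U_-$. It thus diverges at
both ends and has a positive minimum. Causal geodesics cross compact slabs,
and the curvature is bounded on them. It remains to examine the two ends
$T\to\infty$, which are treated alike.

Suppose that the solution at one end is inhomogeneous. In the appendix we
show that, for some $c>0$ and uniformly in $X$,
\begin{equation}\label{Late}
\nu=e^{cT+O(\ln T)},\qquad \ln g_{xx},\ \ln g_{yy}=O(\ln T),\qquad
\ln(\nu/A),\ \del_T\ln(\nu/A)=O(e^{-cT/2}).
\end{equation}
We also show that all derivatives of the logarithms of the metric
coefficients grow at most like powers of $T$. The orthonormal components of
the Riemann tensor are then bounded by $\nu^{-2}$ times a power of $T$, and
they tend to zero.

A causal geodesic with affine parameter $s$ has conserved momenta $p_x,p_y$.
Its motion in $T$ is generated by
\begin{equation}
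h=\nu^2\f{dT}{ds}=\sqrt{\f{\nu^2}{A^2}\,p_X^2+\nu^2Z},\qquad
Z=\varsigma+\f{p_x^2}{g_{xx}}+\f{p_y^2}{g_{yy}},
\end{equation}
where $\varsigma=1$ for timelike and $\varsigma=0$ for null geodesics.
Therefore
\begin{equation}
\f{dh}{dT}=\f{\del h}{\del T}\le\left|\del_T\ln(\nu/A)\right|h
+\left|\del_T\big(\nu\sqrt Z\big)\right| .
\end{equation}
By (\ref{Late}) and Gronwall's inequality, $h\le e^{cT+O(\ln T)}$. Hence
$ds/dT=\nu^2/h\ge e^{cT-O(\ln T)}$, and $s$ is unbounded.

If the solution at that end is homogeneous, the corrections to the Kasner
metric are of relative order $e^L\propto T^{-3/4-\beta_*^2}$, and the
curvature decays. The Kasner exponents are at least $-1/3$. The energy of a
geodesic thus grows at most like the cube root of the cosmological proper
time, and $s$ is again unbounded. This establishes (v).

{\em Remark:} The Kasner exponents are
$(\beta_*^2-\f14,\f12+\beta_*,\f12-\beta_*)/(\beta_*^2+\f34)$. So
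(\ref{Scatter}) is the rule $k_i\to\f23-k_i$, which Wilson-Ewing \cite{WE}
found for homogeneous space-times. Here it holds exactly at each point of an
inhomogeneous solution.

{\em Remark:} For the five values excluded in (\ref{Generic}), two of the
$b_i$ coincide along the Bianchi I trajectory. Calling them $b_1$ and the
third $b_2$, we have $S=\sin b_1(\sin b_1+2\sin b_2)$. Followed backwards,
the trajectory runs along the zero set of one factor to a point where all
three sines vanish. There $dH_B=0$, so this point is an equilibrium, and the
trajectory never reaches the contracting branch.

\section{Discussion} \label{5}

We have deformed the constraints of the polarized Gowdy model so that their
homogeneous sector is the improved Bianchi I dynamics, with holonomies in
all three directions. The classical formulation of \cite{BD} was checked
through its constraint algebra and its space-times. Both checks now hold for
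every $\lambda>0$, and the classical model is recovered as $\lambda\to0$.
For an open set of classical solutions, of arbitrary amplitude and
wavelength, the singularity is replaced by a smooth bounce without a change
of signature.

Two steps made this possible. The convexity of the Bianchi I constraint cone
provides a clock and a canonical map for an entire branch. The definition
(\ref{H}) as a stationary value then gives exact closure for a metric which
depends on momenta and gradients. There is no conflict with the restrictions
found in \cite{BB,BojDuque}. Our $H$ is non-linear in $\cA$ and
non-polynomial in the spatial derivatives, so it lies outside the classes of
constraints considered there.

The result is an existence statement. We have not derived $H$ from a
constraint operator, and it is not claimed to be unique, since the function
$J$ was chosen by hand. It is defined implicitly near the constraint set,
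and at $b=\pi/2$ we have shown smoothness only. On each branch separately,
the constraint surface is canonically equivalent to the classical one, as in
the models of \cite{ABV,BojDuque} obtained by linear combination. The new
physical content lies in the metric and in the passage between the branches.
The waves travel at the speed $A/\nu$ relative to (\ref{Metric}). This tends
to one at low curvature and to zero at $b=\pi/2$, which recalls the
asymptotic silence discussed in \cite{Silence}. We have not shown that it
stays below one, although $T$ is a time function for the wave cones as well
as for the light cones.

The curvature bound holds for each solution separately and is not claimed to
be uniform. We have not determined the global structure when $\beta_*$ takes
one of the five exceptional values. The unpolarized model also remains open.
The closure calculation allows any number of wave fields, but the flatness
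in (\ref{Flat}) uses the decay of gradient terms at every asymptotic
velocity, which is special to the polarized case.

\appendix*
\section{}

This appendix supplies the three steps deferred in the main text.

\subsection*{Convexity of $\Omega_b$}

It suffices to show that $\arcsin g$ is convex where $g<1$, that is,
$(1-g^2)g_{uu}+g\,g_u^2>0$. With $r=\cos^2b/\cos^2u$,
\begin{equation}
g=-\f{(1-r)\cos u}{2\sin b},\qquad g_u=\f{(1+r)\sin u}{2\sin b},\qquad
g_{uu}\ge\f{(1+r)\cos u}{2\sin b}>0 .
\end{equation}
The claim is immediate for $g\ge0$. If $g<0$, then $r<1$,
$\sin^2u<\sin^2b$ and $|g|\le\f12$. Hence
\begin{equation}
|g|\,g_u^2\le\f{(1-r^2)(1+r)\cos u}{8\sin b}\le\f{g_{uu}}{4}
<(1-g^2)\,g_{uu} .
\end{equation}
At a boundary point with $|u|<\pi/2$, the gradient of $S$ is a positive
multiple of $(-g_u,\cos b_\theta)$. It could vanish only for $u=0$ and
$\sin b_\theta=\pm1$, which is impossible because $g(0)=-\f12\sin b$.
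Boundary points with $|u|=\pi/2$ occur only for $b=\pi/2$, and they have
$0\le b_\theta\le\pi$. There $|S_u|=2\sin b_\theta$, which vanishes only at
the four corners $|P|/p=\pi/2$, $|Q|/p=\pi/4$.

\subsection*{Smoothness at $b=\pi/2$}

We work near a point of the constraint set with $b=\pi/2$, on the side
$\delta:=\pi/2-b\ge0$. The coordinates are $z$, $e$ and their
$\theta$-derivatives. By (\ref{Excluded}), $m$ and $\Sigma$ are analytic
there. The functions $J$, $1/j$, $L$ and $\phi'$ have poles of finite order
in $\delta$, and multiplication by such functions preserves flatness. Since
$T$ is flat, so are $T'=T\varpi/j$, $\eta$, $\eta'$ and $\sigma-\ln k$.

A stationary value does not depend on how the auxiliary scalars are
parametrized. For $\delta>0$ put
\begin{equation}
\beta=\beta_0+T\chi,\qquad v=\f{\beta_0+\mu}{T},\qquad
\nu=\f{nj}{T},\qquad \epsilon=\f{j\tilde e}{\xi T},
\end{equation}
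where $j=j(b)$, and let $(\chi,\mu,n,\tilde e)$ range over a bounded set.

The coordinate $\hat b$ solves
$L(\hat b,\beta)=L(b,\beta_0)+\sigma-\ln k$. Now $L^{-1/2}$ is $\delta$
times a positive analytic function, so it is a regular coordinate which can
replace $b$. It follows that $\hat b-b$ is flat. By (\ref{xi}) and
(\ref{Psi}), so are the other components of $\hat z-z$. This proves the last
two statements in (\ref{Flat}). It also shows that
$\iota:=j/j(\hat b)$ equals one plus a flat function.

Differentiating the equation for $\hat b$ gives
$\del_\beta\hat b=-L_\beta/L_b$. This is analytic in $(\hat b,\beta)$ and
vanishes at $\hat b=\pi/2$. Further,
$j\,\del_\beta\hat\rho=\iota\,\del_\beta\hat b$, while $\del_\beta\iota$ is
smooth. So $j\,\del_\beta$, applied to $\iota$ or to any component of
$\hat z$ which enters $G$, gives a smooth function vanishing at $\delta=0$.

Using $Tp_T=je-\xi\beta_0^2+T\eta'$, eqn.~(\ref{G}) becomes
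\begin{align}
G&=\alpha_0\left[e-\tilde e+nH_B(\hat z,\iota\tilde e)\right]
+\f{\varpi\,C}{a^2\alpha_0}
+\f{\alpha_0T}{j}\left[\eta'+\xi\chi\,(T\chi-2\mu)+\f{TY^2}{\xi}\right],
\label{Gnear}\\
Y&=\phi'-(\beta_0+\mu)\,\varpi/j,\nonumber
\end{align}
with $a$ and $\alpha_0$ evaluated at $\hat z$. Thus $G-G_0$ is flat.
Multiply the $\mu$ and $\chi$ equations by $j/(2\xi\alpha_0T)$, and note
that $\del_\chi=T\del_\beta$ on $\hat z$ and $\iota$. The four stationarity
conditions take the form
\begin{equation}\label{Reg}
\chi=f_1,\qquad \mu=\delta\,f_0,\qquad \del_nG_0=f_2,\qquad
\del_{\tilde e}G_0=f_3 ,
\end{equation}
where $f_0$ is smooth up to $\delta=0$ and $f_1,f_2,f_3$ are flat.

At $\delta=0$ this system is solved by $\chi=\mu=0$ and the stationary point
of $G_0$, and its Jacobian is invertible. It therefore has a unique nearby
solution, smooth up to $\delta=0$. The pair $(n,\tilde e)$ differs from the
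stationary point of $G_0$ by flat terms. Inserting it in (\ref{Gnear}) and
in $q=a^2-n^2\varpi^2$ gives the first two statements in (\ref{Flat}).

Finally, this is the stationary point chosen in section \ref{3}. Indeed
(\ref{Stat}) gives $\tilde e=0$, and it makes $\chi$, $\mu$ and
$n-1/\del_eH_B(z,0)$ flat. Also $T\Pi/j-e$ is flat, so the constraint sets
over $U_\pm$ join smoothly to the one defined at $b=\pi/2$.

\subsection*{Late times}

Write $\phi=\phi_0+\beta_1\ln T+T^{-1/2}\psi$, where $\phi_0,\beta_1$ are
constants and $\psi\not\equiv0$ has zero mean in $X$. Then
$\psi_{TT}-\psi_{XX}+\psi/4T^2=0$. Let $I$ be the mean of
$\psi_T^2+\psi_X^2$. The Poincar\'e inequality gives
$|dI/dT|\le{\rm const}\cdot I/T^2$, and so $I=c+O(1/T)$ with $c>0$. The same
estimate applies to the $X$-derivatives of $\psi$. Hence $\psi$ and all its
derivatives are bounded.

By (\ref{GowdyEq}), the mean of $\sigma_T$ is $-c+O(1/T)$ and $\sigma_X$ is
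bounded. Therefore
\begin{equation}\label{LateCl}
\sigma=-cT+O(\ln T),\qquad \phi=O(\ln T),\qquad \beta=O(\sqrt T),
\end{equation}
and all derivatives of these functions grow at most like powers of $T$.

The ratios of the coefficients of (\ref{Metric}) to their classical values
depend only on $\beta$ and $\ell:=e^L=\f12\lambda e^\sigma T^{-3/4}$. With
$\xi=1$,
\begin{equation}\label{Ratios}
\f{A}{\nu_{\rm cl}}=\ell\,m\,e^{-J},\quad
\f{\nu}{\nu_{\rm cl}}=\f{4\ell j}{m\,\del_pS\,(1+jm_Q)},\quad
\f{e^{\rho}}{T}=e^J,\quad e^{W-\phi}=e^{\beta B-\Sigma_P}.
\end{equation}
Since $\beta$ is unbounded, we need estimates which are uniform in it. For
$p=w/b$,
\begin{equation}
\f{S}{b^2}=\f{(w-1)(3w+4\beta^2)}{w^2}+O\big(b^2(1+|\beta|)^8\big).
\end{equation}
This holds for complex arguments with $|w-1|\le\f12$,
$|{\rm Im}\,\beta|\le\f14$ and $|b|(1+|\beta|)^2\le1$. On that domain
$|3w+4\beta^2|\ge1$. By Rouch\'e's theorem, $bm$ is holomorphic and equals
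$1+O(b^2(1+|\beta|)^8)$ when $|b|(1+|\beta|)^4$ is small.

Cauchy's estimates now give bounds polynomial in $\beta$ for the derivatives
of $bm$, and hence for $\Sigma_Q/b^2$, $\Sigma_P/b^2$ and $B/b$. The
relation $\ell=b\exp[(\f34+\beta^2)B]$ can thus be inverted holomorphically
when $|\ell|$ is smaller than a fixed inverse power of $2+|\beta|$. On this
domain each ratio in (\ref{Ratios}) differs from one by at most $|\ell|$
times a polynomial in $|\beta|$. For real $\beta$, the same bound holds for
its derivatives with respect to $\ln\ell$ and $\beta$.

By (\ref{LateCl}), $\ell=e^{-cT+O(\ln T)}$, while $\beta$ grows at most like
$\sqrt T$. The logarithms of the four ratios, and all their derivatives in
$T$ and $X$, are therefore $O(e^{-cT/2})$. Together with (\ref{LateCl}),
this gives (\ref{Late}) and the stated bounds on derivatives.

\begin{thebibliography}{99}

\bibitem{Gowdy} Gowdy R H, 1974, {\em Ann. Phys.} {\bf 83} 203.

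\bibitem{IM} Isenberg J and Moncrief V, 1990, {\em Ann. Phys.} {\bf 199} 84;
\\ Chru\'sciel P T, Isenberg J and Moncrief V, 1990, Strong cosmic
censorship in polarised Gowdy spacetimes, {\em Class. Quant. Grav.} {\bf 7}
1671.

\bibitem{BD} Banerjee K and Date G, 2008, Loop quantization of polarized
Gowdy model on $T^3$: Classical theory, {\em Class. Quant. Grav.} {\bf 25}
105014, [arXiv:0712.0683].

\bibitem{AWE} Ashtekar A and Wilson-Ewing E, 2009, Loop quantum cosmology of
Bianchi I models, {\em Phys. Rev.} {\bf D 79} 083535, [arXiv:0903.3397].

\bibitem{Hybrid} Mart\'in-Benito M, Garay L J and Mena Marug\'an G A, 2008,
Hybrid quantum Gowdy cosmology: Combining loop and Fock quantizations,
{\em Phys. Rev.} {\bf D 78} 083516;
\\ Tarr\'io P, Fern\'andez-M\'endez M and Mena Marug\'an G A, 2013,
Singularity avoidance in the hybrid quantization of the Gowdy model,
{\em Phys. Rev.} {\bf D 88} 084050, [arXiv:1310.1290].

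\bibitem{LRS} Mart\'in de Blas D, Olmedo J and Paw{\l}owski T, 2017, Loop
quantization of the Gowdy model with local rotational symmetry,
{\em Phys. Rev.} {\bf D 96} 106016, [arXiv:1706.05673].

\bibitem{HanLiu} Han M and Liu H, 2022, Covariant $\bar\mu$-scheme effective
dynamics, mimetic gravity, and non-singular black holes,
[arXiv:2212.04605].

\bibitem{SelfDual} Ben Achour J and Brahma S, 2017, Covariance in self dual
inhomogeneous models of effective quantum geometry: Spherical symmetry and
Gowdy systems, [arXiv:1712.03677].

\bibitem{BB} Bojowald M and Brahma S, 2015, Covariance in models of loop
quantum gravity: Gowdy systems, {\em Phys. Rev.} {\bf D 92} 065002,
[arXiv:1507.00679].

\bibitem{ABV} Alonso-Bardaji A, Brizuela D and Vera R, 2022, An effective
model for the quantum Schwarzschild black hole, {\em Phys. Lett.}
{\bf B 829} 137075.

\bibitem{EMG} Bojowald M and Duque E I, 2023, Emergent modified gravity:
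Covariance regained, [arXiv:2310.06798].

\bibitem{ZhangCao} Zhang C and Cao Z, 2026, Covariant Hamiltonian gravity in
spherical symmetry, [arXiv:2611.11099].

\bibitem{BojDuque} Bojowald M and Duque E I, 2024, Emergent modified
gravity: Polarized Gowdy model on a torus, [arXiv:2407.13583].

\bibitem{Kuchar} Kucha\v{r} K, 1971, Canonical quantization of cylindrical
gravitational waves, {\em Phys. Rev.} {\bf D 4} 955;
\\ Romano J D and Torre C G, 1996, Internal time formalism for spacetimes
with two Killing vectors, {\em Phys. Rev.} {\bf D 53} 5634.

\bibitem{LLV} Le Floch B, LeFloch P G and Veneziano G, 2020, Universal
scattering laws for quiescent bouncing cosmology, [arXiv:2006.08620];
\\ 2021, Cyclic spacetimes through singularity scattering maps.
Plane-symmetric gravitational collisions, [arXiv:2106.09666].

\bibitem{WE} Wilson-Ewing E, 2017, The loop quantum cosmology bounce as a
Kasner transition, [arXiv:1711.10943].

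\bibitem{Silence} Mielczarek J, 2012, Asymptotic silence in loop quantum
cosmology, [arXiv:1212.3527].

\end{thebibliography}
\end{document}
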